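\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Constant-Depth Threshold Circuits for Matrix Multiplication\\ by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Threshold circuits are a standard model of neural computation. Parekh, Phillips, James, and Aimone showed that a fast matrix multiplication algorithm with exponent $\omega$ gives threshold circuits of depth $4d+1$ and size $\widetilde O(dN^{\omega+c\gamma^d})$, where $\gamma<1$, for multiplying $N\times N$ matrices of $O(\log N)$-bit integers. We give a short, self-contained proof. It consists of one addition circuit and one induction, both carried out modulo a power of two. We obtain the same $\gamma$ and a constant $c$ that is never larger. For Strassen's algorithm, $c$ drops from about $1.585$ to about $0.393$.
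\end{abstract}

\section{Introduction}

Neuromorphic hardware provides very many simple processing elements, each with many inputs. The usual abstraction of such an element is the \emph{threshold gate}, which reads bits $y_1,\dots,y_n$ and tests whether $\sum_i w_iy_i\ge\theta$, for fixed integers $w_i$ and $\theta$. An AND gate is an example. The \emph{size} of a circuit is its number of gates, and its \emph{depth} is the largest number of gates on a path. Fan-in is unrestricted, and constant bits are free. Circuits of constant depth and polynomial size form the class $TC^0$.

The schoolbook method multiplies $N\times N$ matrices in $TC^0$ with about $N^3$ gates. Strassen's algorithm~\cite{Strassen} uses fewer operations, but its recursion has logarithmic depth. Parekh, Phillips, James, and Aimone~\cite{PPJA} proved that almost all of the saving survives in constant depth, with a loss in the exponent that decays exponentially with the depth.

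Theirs is the only earlier proof we know of. It passes through seven lemmas. It lays out three recursion trees, two for the factors and one for the product, and counts the summands at their nodes with the multinomial theorem, separately for the downward and upward passes. It then tunes a sequence of levels so that the costs balance and the last level reaches the leaves. Along the way it tracks the lengths of the numbers and treats their positive and negative parts separately.

\subsection*{Results and contributions}

We reprove the main theorem of~\cite{PPJA} (their Theorem~4.9) as Theorem~\ref{thm:main}. The proof uses only Lemmas~\ref{lem:add} and~\ref{lem:mult}. Three choices account for its brevity.
\begin{itemize}
\item We compute in the ring $\mathbb Z/2^b\mathbb Z$. All intermediate values have the same format, so there are no signs or lengths to track, and a multiplier for small matrices is a black box inside a multiplier for large ones.
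\item We use a large power of the fast algorithm once and then apply induction to the blocks. One inequality pays for all additions, before and after the recursive calls. This replaces the trees and both multinomial counts.
\item We finish with the schoolbook method. The recursion therefore need not reach scalars, and no sequence of levels has to be fitted to the depth.
\end{itemize}
The $O(\log\log N)$-depth circuits and the trace circuits of~\cite{PPJA} follow in a few lines, as does a reduction of the depth from $4d+1$ to $2d+2$.

The ingredients have earlier sources. Our adder is a modular form of the one in~\cite{PPJA}, which builds on Muroga~\cite{Muroga}, Minnick~\cite{Minnick}, and Siu et al.~\cite{Siu}. The geometric decay of the logarithm of the block size is also from~\cite{PPJA}: when unrolled, our recursion visits, up to rounding, the first levels of their $O(\log\log N)$-depth circuit. Switching to the schoolbook method on small blocks goes back to Strassen. Recursion on polynomially smaller instances is a familiar way to shrink threshold circuits~\cite{BBL,AK,CT}, and Alman and Yu~\cite{AY} use a related recursion to reduce the arithmetic cost of matrix multiplication. Our contribution is the shorter argument.

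\section{Preliminaries and problem statement}

\subsection{Fast matrix multiplication algorithms}

As in~\cite{PPJA}, we fix an algorithm that multiplies $T\times T$ matrices with $r$ multiplications, where $T^2<r<T^3$, and we put $\omega=\log_T r$. The algorithm consists of three $r\times T^2$ integer matrices $U,V,W$ such that
\begin{equation}\label{eq:alg}
(AB)_p=\sum_{i}W_{ip}M_i,
\qquad
M_i=\Bigl(\sum_q U_{iq}A_q\Bigr)\Bigl(\sum_q V_{iq}B_q\Bigr).
\end{equation}
Here $p$ and $q$ range over the $T^2$ positions of a matrix, and the entries $A_q,B_q$ may lie in any ring. In particular, they may be square blocks. The coefficients in~\cite{PPJA} are $0$ and $\pm1$.

The \emph{weight} of an integer matrix is the sum of the absolute values of its entries. Let $s$ be any upper bound on the weight of each of $U,V,W$. If $A$ has a single nonzero entry, the linear map $B\mapsto AB$ has rank $T$. So each column of $U$ has at least $T$ nonzero entries, and $s\ge T^3>r$. Define
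\[
\beta=s/T^2,\qquad \gamma=\log_\beta(s/r).
\]
Since $1<s/r<\beta$, we have $0<\gamma<1$. Strassen's algorithm has $T=2$, $r=7$, $s=12$, and $\gamma\approx0.491$.

Substituting~\eqref{eq:alg} into itself gives an identity of the same form for $T^h\times T^h$ matrices, whose coefficients are the Kronecker powers $U^{\otimes h},V^{\otimes h},W^{\otimes h}$. We call it the \emph{$h$th power} of the algorithm. It has $r^h$ multiplications. Weight is multiplicative under Kronecker products, so each of its three coefficient matrices has weight at most $s^h$.

\subsection{Problem statement}

The inputs are $N\times N$ integer matrices $A$ and $B$, and the output is $AB$. We use the format of~\cite{PPJA}: each entry is a difference $x^+-x^-$ of two nonnegative binary numbers with $O(\log N)$ bits. The notation $\widetilde O$ hides a fixed power of $\log N$. Hidden constants never depend on $N$ or $d$.

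Inside the circuits, every number is a \emph{word}: an element of $\mathbb Z/2^b\mathbb Z$, stored as the $b$ bits of its representative in $[0,2^b)$. Bits are numbered from $0$, starting with the least significant.

\section{A basic $TC^0$ arithmetic circuit}

We need one arithmetic circuit, which we call an \emph{adder}.

\begin{lemma}\label{lem:add}
Fix integers $w_1,\dots,w_n$ and let $w=\sum_i|w_i|$. Given words $x_1,\dots,x_n$, a threshold circuit of depth $2$ with at most $4bw$ gates computes the word $\sum_iw_ix_i$.
\end{lemma}

\begin{proof}
We may assume $w\ge1$. We compute bit $j$ of the answer with $4w$ gates. The integer
\[
y=\sum_i w_i\,(x_i\bmod 2^{j+1})
\]
is a weighted sum of input bits, and it is congruent to the answer modulo $2^{j+1}$. Hence bit $j$ is the parity of $z=\lfloor y/2^j\rfloor+2w$. Since $|y|<2w\cdot2^j$, we have $0\le z<4w$. For $1\le k<4w$, let the gate $g_k$ test whether $y\ge(k-2w)2^j$, that is, whether $z\ge k$. Exactly the first $z$ of these gates fire, so
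\begin{equation}\label{eq:parity}
z\bmod 2=g_1-g_2+g_3-\cdots+g_{4w-1}.
\end{equation}
One more gate tests whether this sum is at least $1$.
\end{proof}

\section{Subcubic $TC^0$ circuits for matrix multiplication and trace}

\subsection{Approach}

The idea is easiest to see for coefficients $0,\pm1$. Cut the matrices into $m\times m$ blocks. A power of the fast algorithm reduces the problem to $(N/m)^\omega$ block products. Even if a block product involves every entry of $A$, $B$, and $AB$, its share of the adders is only $O(bN^2)$ gates. We can afford about $m^\omega$ gates per block product, so we may take $m=N^{2/\omega}$. Thus four layers and $O(bN^\omega)$ gates reduce the dimension from $N$ to $N^{2/\omega}$. After $t$ rounds the dimension is $N^{(2/\omega)^t}$, and the schoolbook method wastes little on blocks this small.

This is the case $s=rT^2$, $\gamma=2/\omega$ of the proof below. In particular, the theorem needs no information about the sparsity of the algorithm. A smaller $s$ only improves the constants.

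\subsection{Matrix product}

\begin{lemma}\label{lem:mult}
Let $t\ge0$ be an integer and let $N=T^l$. Two $N\times N$ matrices of words can be multiplied by a threshold circuit of depth at most $4t+3$ and size at most
\[
N^\omega\bigl(5b^2N^{(3-\omega)\gamma^t}+12\beta bt\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ we use the schoolbook method. If the word $x$ has bits $x_0,\dots,x_{b-1}$, then $xy$ is the sum of the $b$ words $x_j2^jy$. Each bit of these words is either zero or the AND of two input bits. So after one layer of at most $b^2N^3$ gates, each of the $N^2$ entries of $AB$ is a sum of $bN$ available words. Adders finish the computation in two more layers with at most $4b^2N^3$ gates.

For $t\ge1$, set $k=\lfloor\gamma l\rfloor$ and $h=l-k$. Cut $A$ and $B$ into $m\times m$ blocks, where $m=T^k\le N^\gamma$, and apply the $h$th power of the algorithm. That is, form the two factors of each $M_i$ with adders, compute each $M_i$ with the circuit for $t-1$, and form the blocks of $AB$ with adders. The depth increases by at most $4$.

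Each of the three coefficient matrices is applied once for each of the $m^2$ positions in a block. By Lemma~\ref{lem:add} and the identity $\beta^\gamma=s/r$, the number of gates in the new adders is at most
\[
12b\,s^hm^2=12b\,s^l\beta^{-k}\le12b\,s^l\beta^{1-\gamma l}=12\beta b\,r^l=12\beta bN^\omega .
\]
By induction, the $r^h=(N/m)^\omega$ block products together use at most
\[
N^\omega\bigl(5b^2m^{(3-\omega)\gamma^{t-1}}+12\beta b(t-1)\bigr)
\]
gates. Adding the two counts and using $m\le N^\gamma$ gives the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $c=(3-\omega)/\gamma$. For every positive integer $d$, the product of two $N\times N$ integer matrices with $O(\log N)$-bit entries is computed by a threshold circuit of depth at most $4d+1$ with $O(dN^{\omega+c\gamma^d}\log^2N)$ gates.
\end{theorem}

\begin{proof}
Pad the matrices with zeros so that $N$ is a power of $T$; this multiplies $N$ by at most $T$. Choose $b=O(\log N)$ at least the length of the input numbers, and large enough that every entry of $AB$ has absolute value less than $2^{b-1}$. Adders turn the inputs $x^+-x^-$ into words in depth $2$ with $O(bN^2)$ gates. Lemma~\ref{lem:mult} with $t=d-1$ then computes $AB$ modulo $2^b$ in $4d-1$ further layers, within the stated size. By the choice of $b$, an entry whose word has bits $z_0,\dots,z_{b-1}$ equals $\sum_{j<b-1}2^jz_j-2^{b-1}z_{b-1}$, which is already in the required format.
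\end{proof}

This completes the proof of the main theorem.

\paragraph{The constants.}
For coefficients $0,\pm1$, the least admissible $s$ is the sparsity of~\cite[Definition~2.1]{PPJA}. Our $\gamma$ is then given by their formula, applied to the heaviest of the three coefficient matrices. Their multiplier of $\gamma^d$ is $c'=(\omega-2)/(1-\gamma)=\log_T\beta$. Since $s\ge T^3$,
\[
c'\gamma=\log_T(s/r)\ge3-\omega=c\gamma,
\]
so $c\le c'$. For Strassen's algorithm $c\approx0.393$ and $c'\approx1.585$, and $d=2$ already gives $O(N^{2.91})$ gates.

\subsection{Matrix trace and other consequences}

\begin{theorem}\label{thm:trace}
Within the size bound of Theorem~\ref{thm:main}, one can compute $AB$ in depth $2d+2$, and one can decide whether $\operatorname{trace}(A^3)\ge\tau$, for a given integer $\tau$, in depth $2d+3$. Both tasks also have circuits of depth $O(\log\log N)$ with $\widetilde O(N^\omega)$ gates.
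\end{theorem}

\begin{proof}
A path in the circuit of Theorem~\ref{thm:main} crosses at most $2d$ adders and one AND gate. By~\eqref{eq:parity}, each output of an adder equals a weighted sum of gates in the adder's first layer. Delete these output gates and substitute the sums wherever they are read. The depth is now at most $2d+1$, and every output bit is a weighted sum of gates. One more layer produces the bits.

For the trace, take $B=A$ and omit that last layer. Expanding each entry into bits shows that $\operatorname{trace}(A^3)=\sum_{i,j}(A^2)_{ij}A_{ji}$ is a weighted sum of $O(b^2N^2)$ products $uv$, where $u$ is a bit of $A^2$ and $v$ is an input bit. Each product is a single gate testing $u+v\ge2$, with $u$ replaced by its weighted sum. A last gate makes the comparison with $\tau$.

Finally, take $d=1+\lceil\log_{1/\gamma}\log_2N\rceil$, so that $N^{c\gamma^d}\le2^c$.
\end{proof}

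\paragraph{Rational coefficients.}
Parekh et al.\ note without details that rational coefficients can also be allowed. The same is true here. Clear denominators, so that~\eqref{eq:alg} computes a fixed positive integer multiple of $AB$, and define $s$ from the resulting integer matrices. The circuit of Lemma~\ref{lem:mult} then computes $Q\cdot AB$ for a known positive integer $Q=N^{O(1)}$. Write $Q=2^eQ'$ with $Q'$ odd. Run the circuit on words of $b+e$ bits, discard the $e$ lowest bits, and multiply by the inverse of $Q'$ modulo $2^b$. This multiplication is a sum of at most $b$ shifts, so it takes one more adder per entry. With the substitution above, the depth is at most $2d+3\le4d+1$.

\section{Open problems}

Parekh et al.\ ask whether $\widetilde O(N^\omega)$ gates suffice in constant depth. The loss $c\gamma^d$ can be absorbed by starting from a strictly faster algorithm, and one always exists by a theorem of Coppersmith and Winograd~\cite{CW}. We do not know how to remove the loss while keeping the given algorithm. For example, can the $7^l$ products of Strassen's recursion on $2^l\times2^l$ binary matrices all be computed in constant depth with $7^l\,l^{O(1)}$ threshold gates?

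\end{document}
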